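\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fact}[1]{\smallskip\noindent{\bf\textsf{Fact #1.}}}
\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the exponents of $H$-bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph percolates in the $H$-bootstrap process if its missing edges can be inserted one by one so that each completes a new copy of $H$. In 2012, Balogh, Bollob\'as and Morris asked for the exponent of the threshold of this property in the Erd\H{o}s--R\'enyi model, and for a characterization of the graphs $H$ whose threshold is sharp. The threshold is known to be $n^{-1/\rho(H)+o(1)}$, where $\rho(H)$ is an infimum over infinitely many graphs. In this paper, we prove that a real number has the form $a\rho(H)+b$, with $H$ a graph and $a,b$ integers, if and only if it can be approximated within $1/k$ in time $k^{\mathrm{O}(k)}$. In particular, $\rho(H)$ is always computable and may be transcendental. We also prove that no algorithm decides whether $\rho(H)$ is rational, whether it equals a given rational, or whether the threshold is sharp. Together with two further counterexamples, this answers four questions of Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii.\\[3mm]
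\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05C80, 60K35, 03D35.
\end{abstract}

\section{Introduction}

Bootstrap percolation is the common name of a family of monotone cellular automata which arose in statistical physics and are now studied widely in combinatorics and probability. This paper concerns $H$-bootstrap percolation, in which an infection spreads through the edges of a complete graph. The dynamics go back to the work of Bollob\'as \cite{bol} on weak saturation, and the random version is due to Balogh, Bollob\'as and Morris \cite{bbm}.

All graphs are finite and simple, and $H$ always denotes a graph with at least two edges and no isolated vertices. Starting from a graph $G$, the {\sl $H$-bootstrap process} repeatedly joins two nonadjacent vertices whenever the new edge completes a copy of $H$. The final graph $\widehat{G}$ does not depend on the order of the steps, and $G$ {\sl percolates} if $\widehat{G}$ is complete.

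We use the symbols $\mathrm{O},\Omega,\Theta,o$ in the usual way, and $f\ll g$ means $f=o(g)$. The binomial random graph is denoted by $\Gnp$. An event holds {\sl with high probability} if its probability tends to $1$ as $n\to\infty$. Let $p_\eta(n;H)$ be the infimum of those $p$ for which $\Gnp$ percolates with probability at least $\eta$, and put $p_c=p_{1/2}$. The threshold is {\sl sharp} if $p_{1-\eta}-p_\eta\ll p_c$ for every $\eta\in(0,\frac12)$, and {\sl coarse} otherwise.

Problem 1 of \cite{bbm} is to determine the limit of $\log p_c(n;H)/\log n$ for every $H$, and Problem 2 is to characterize the graphs $H$ with a sharp threshold. The limit was found for complete graphs in \cite{bbm}, for a range of complete bipartite graphs in \cite{bc}, and for all balanced graphs in \cite{bk}. For complete graphs, the asymptotic value of $p_c$ is now known \cite{bkkp,kol}. Unbalanced graphs are harder. Bidgoli, Mohammadian and Tayfeh-Rezaie \cite{bmt} gave bounds for $K_{2,t}$ and proved that $p_c(n;K_{2,4})=\Theta(n^{-10/13})$, an exponent which is not visible in $K_{2,4}$ itself.

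The strongest general result is due to Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii \cite{six}. A {\sl witness} is a pair $(W,f)$, where $W$ is a graph and $f$ is an edge of $\widehat{W}$ but not of $W$. Its {\sl density} is
$$\max\left\{\frac{|E(W[X])|}{|X|-2}\ \middle|\ f\subsetneq X\subseteq V(W)\right\}.$$
Let $\rho(H)$ be the infimum of the densities of all witnesses. It is proved in \cite{six} that $0<\rho(H)<\infty$ and
\begin{equation}\label{known}
p_c(n;H)=n^{-1/\rho(H)+o(1)}.
\end{equation}
This formula gives no way to evaluate the exponent and does not say which exponents occur. Four questions are posed in \cite{six}. Is $\rho(H)$ computable? Is it always rational? Is $p_c(n;H)=\mathrm{O}(n^{-1/\rho(H)})$ whenever $\rho(H)>1$? Is the threshold sharp exactly when the infimum defining $\rho(H)$ is not attained?

In this paper, we answer all four. Let $\mathscr{R}$ be the set of real numbers $x$ for which some algorithm, given an integer $k\ge2$, finds a rational within $1/k$ of $x$ in time $k^{\mathrm{O}(k)}$. Our main result, Theorem \ref{main}, is that
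$$\big\{a\rho(H)+b\ \big|\ H\text{ is a graph and }a,b\in\mathbb{Z}\big\}=\mathscr{R}.$$
A single algorithm computes $\rho(H)$ from $H$ to any precision (Theorem \ref{approx}). On the other hand, there are a graph $H$ and positive integers $a,b$ such that
$$p_c(n;H)=n^{-\frac{a}{b+\pi}+o(1)}.$$
In Theorem \ref{undec}, we show that it is undecidable whether $\rho(H)$ equals a given rational, whether $\rho(H)$ is rational, and whether the threshold is sharp. So Problem 2 of \cite{bbm} admits no solution by a decidable criterion. Theorems \ref{nolog} and \ref{coarse} answer the last two questions of \cite{six} in the negative. All our examples are connected.

The main tool is Theorem \ref{sim}, which shows that $H$-bootstrap percolation on $\Gnp$ can run any Datalog program on a sparse random structure. The weights and closed sets that we use come from Shelah and Spencer \cite{ss} and Hrushovski \cite{hru}. Encoding arithmetic in sparse random graphs is a known method for disproving zero-one laws, see \cite{ss} and, for fixed point logic, \cite{she}. The task here is to obtain such an encoding from one monotone rule which treats all the edges of $H$ alike. The form of Theorem \ref{main} is modelled on the description of the entropies of shifts of finite type by Hochman and Meyerovitch \cite{hm}.

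We end this section with some notation. We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of a graph $F$, and $[r]=\{1,\ldots,r\}$. A graph is {\sl nonempty} if it has a vertex. For $\beta>0$, the {\sl weight} of $F$ is $\delta_\beta(F)=\beta v(F)-e(F)$. We drop $\beta$ when it is clear. Note that $\delta(F\cup F')=\delta(F)+\delta(F')-\delta(F\cap F')$.

\section{The approximation}

In this section, we show that $\rho(H)\in\mathscr{R}$. Fix $H$ and a rational $\beta>0$. For a set $X$ of vertices of a graph $W$, put $\delta(X)=\delta_\beta(W[X])$. We call $X$ {\sl closed} in $W$ if $\delta(Y)\ge\delta(X)$ for all $Y\supseteq X$. The next lemma is standard.

\begin{lemma}\label{closed}
If $X$ is closed in $W$, then every closed set of $W[X]$ is closed in $W$. Every set $X$ has a least closed superset $\cl(X)$, and $\delta(\cl(X))\le\delta(X)$.
\end{lemma}

\begin{proof}
If $X$ is closed, then $\delta(X\cap Y)\le\delta(X)+\delta(Y)-\delta(X\cup Y)\le\delta(Y)$ for all $Y$. This gives the first assertion. Applied twice, it shows that the intersection of two closed sets is closed, so $\cl(X)$ exists for every $X$. A superset $Y$ of $X$ with minimum weight is closed, and hence $\delta(\cl(X))\le\delta(Y)\le\delta(X)$.
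\end{proof}

\begin{definition}
Given an integer $K\ge2$, call a graph {\sl small} if it has at most $K$ vertices and at most $\beta K$ edges. Consider the pairs $(A,f)$, up to isomorphism, where $A$ is small and $f$ is a pair of vertices of $A$. Let $\mathscr{T}$ be the least family which contains $(A,f)$ in each of the following cases.
\begin{itemize}
\item[(i)] $f$ is an edge of $A$.
\item[(ii)] $A$ is induced on a closed set of a small graph $B$, and $f$ is an edge of a copy of $H$ in the complete graph on $V(B)$, each other edge $g$ of which lies in a closed set $X_g$ of $B$ with $(B[X_g],g)\in\mathscr{T}$.
\end{itemize}
We say that $(\beta,K)$ {\sl succeeds} if $(A,V(A))\in\mathscr{T}$ when $A$ consists of two nonadjacent vertices.
\end{definition}

\begin{lemma}\label{test}
Let $\eps>0$ and $K\ge\beta v(H)/\eps$. If $(\beta,K)$ succeeds, then $\rho(H)\le\beta$. Otherwise, $\rho(H)\ge\beta-\eps$.
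\end{lemma}

\begin{proof}
We show by induction that, for each $(A,f)\in\mathscr{T}$, the graph $A$ is induced on a closed set of some graph $W$ with $f\in E(\widehat{W})$. In case (i), take $W=A$. In case (ii), let $W_g$ be such a graph for $(B[X_g],g)$. Form $W$ by gluing each $W_g$ to $B$ along $X_g$, keeping all other vertices distinct. Then $f\in E(\widehat{W})$. For $Y\supseteq V(B)$, we have
$$\delta(Y)-\delta(V(B))=\sum_g\Big(\delta\big(Y\cap V(W_g)\big)-\delta(X_g)\Big)\ge0.$$
So $V(B)$ is closed in $W$, and so is $V(A)$ by Lemma \ref{closed}. When $A$ consists of two nonadjacent vertices, this says that $(W,f)$ is a witness of density at most $\beta$.

Now suppose that a witness $(W,f)$ has density less than $\beta-\eps$. Then $f$ is closed. Moreover, $e(W[X])\le(\beta-\eps)|X\setminus f|$, and hence $\delta(X)\ge\eps|X|$, for every $X$. By Lemma \ref{closed}, $W[\cl(X)]$ is small whenever $|X|\le v(H)$. It follows that $(W[\cl(g)],g)\in\mathscr{T}$ for every edge $g$ of $\widehat{W}$, by induction on the time at which $g$ appears. Indeed, if $g$ completes a copy of $H$ with vertex set $X$, then (ii) applies with $B=W[\cl(X)]$. Taking $g=f$, we find that $(\beta,K)$ succeeds.
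\end{proof}

\begin{theorem}\label{approx}
There is an algorithm which, given $H$ and $k\ge2$, computes $\rho(H)$ within $1/k$. For fixed $H$, its running time is $k^{\mathrm{O}(k)}$.
\end{theorem}

\begin{proof}
Put $\eps=1/(2k)$ and find the least $i\ge1$ for which $(i\eps,iv(H))$ succeeds. By Lemma \ref{test}, $i$ exists and $(i-2)\eps\le\rho(H)\le i\eps$. So we make $\mathrm{O}(k)$ tests, each with $\beta=\mathrm{O}(1)$ and $K=\mathrm{O}(k)$. There are $K^{\mathrm{O}(K)}$ small graphs with vertices in $[K]$, since they have $\mathrm{O}(K)$ edges. Thus $\mathscr{T}$ is built in $K^{\mathrm{O}(K)}$ rounds, each of which is an exhaustive search taking time $K^{\mathrm{O}(K)}$.
\end{proof}

\section{The simulation}

In this section, we turn a program into a graph $H$. We use the following two known theorems.

\begin{theorem}\label{ext}
{\rm (Shelah and Spencer \cite{ss}, Spencer \cite{spe})}
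Let $F$ be a fixed graph and let $R\subsetneq V(F)$ satisfy $\delta_\beta(F[S])>\delta_\beta(F[R])$ for all $S\supsetneq R$. If $p=n^{-1/\beta+o(1)}$, then with high probability every injection of $R$ into $\Gnp$ has $n^{(\delta_\beta(F)-\delta_\beta(F[R]))/\beta+o(1)}$ injective extensions to $V(F)$ which send every edge not contained in $R$ to an edge.
\end{theorem}

By adding isolated vertices to $R$, we may also require the extension to avoid any prescribed set of bounded size.

\begin{theorem}\label{sub}
{\rm (see \cite[Chapter 3]{jlr})}
Suppose that $\delta_\beta(F')\ge0$ for all subgraphs $F'$ of a fixed graph $F$. The probability that $\Gnp$ contains $F$ is bounded away from $0$ if $p=\Omega(n^{-1/\beta})$, and tends to $1$ if $p\gg n^{-1/\beta}$.
\end{theorem}

\begin{definition}
A {\sl program} $\Pi$ has finitely many relation symbols, each declared to be {\sl input} or {\sl derived}. One derived symbol, $\Acc$, has arity $0$. Each input symbol $R$ has an arity $a_R\ge1$ and an integer {\sl cost} $w_R$ with $0\le w_R<99a_R$. The program has finitely many {\sl rules}
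$$P(\bar x)\leftarrow P_1(\bar x_1),\ldots,P_k(\bar x_k),$$
where $\bar x,\bar x_1,\ldots,\bar x_k$ are tuples of variables and $P$ is derived. The left side is the {\sl conclusion} and the terms on the right are the {\sl premises}.

A {\sl structure} $X$ is a finite set of {\sl elements} with a set of {\sl facts} $R(x_1,\ldots,x_{a_R})$, where $R$ is an input symbol and the $x_i$ are distinct elements. A {\sl substructure} consists of some elements and some of the facts on them. Starting with the facts of $X$, we may substitute elements for the variables of a rule and derive its conclusion once we have its premises. We say that $\Pi$ {\sl accepts} $X$ if $\Acc$ can be derived. For $\theta\in(0,2)$, the {\sl weight} of $X$ is
$$\omega_\theta(X)=\sum_{\text{elements}}(100+\theta)+\sum_{\text{facts }R(\bar x)}(\theta-w_R).$$
We call $X$ {\sl $\theta$-admissible} if all its substructures have nonnegative weight.
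\end{definition}

Fix a program $\Pi$. We may assume that every rule has at most one input premise, by copying each input symbol to a derived one. We may also assume that the premises of a rule are distinct, that no variable is repeated within a premise or a conclusion, and that distinct variables always receive distinct elements. To achieve this, replace each derived symbol by one symbol for each pattern of equalities among its arguments, and each rule by one rule for each pattern of equalities among its variables. Then discard repeated premises, and rules whose input premise repeats a variable. The accepted structures do not change.

We will represent a derived statement by a gadget which the process has to complete. There are two obstacles. First, the process may insert any edge of $H$, so it can run a rule backwards. We therefore build a conclusion in many steps, while a backward step can supply only the last edge of a premise. Second, $H$ itself will occur in the random graph, so some false statements are present from the start. We therefore run a separate copy of the program for every pair of `keys', and show that the corrupted pairs are too few to matter.

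All gadgets are small modifications of one graph. Part (ii) below is a form of the asymmetry of random graphs found by Erd\H{o}s and R\'enyi \cite{er}.

\begin{lemma}\label{base}
For every $\Lambda$, there is a graph $Q$ with vertex set $[r]$, $r\ge2$, and with $q$ edges such that
\begin{itemize}
\item[\rm(i)] $q|S|/r-e(Q[S])\ge\Lambda$ for all $\varnothing\ne S\subsetneq[r]$;
\item[\rm(ii)] every nonidentity permutation of $[r]$ sends at least $\Lambda$ edges of $Q$ to nonedges.
\end{itemize}
\end{lemma}

\begin{proof}
Take $Q\sim\mathbb{G}(r,\frac12)$ with $r\to\infty$. By the Chernoff bound, with high probability all degrees are $r/2+o(r)$ and every set $S$ sends $e_S\ge|S|(r-|S|)/4$ edges to its complement. We have
$$2\left(\frac{q|S|}{r}-e(Q[S])\right)=e_S+\sum_{u\in S}\left(\frac{2q}{r}-\deg u\right).$$
The sum changes only its sign when $S$ is replaced by its complement, so it is $o(r)\min\{|S|,r-|S|\}$. This proves (i).

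A permutation $\pi$ which moves $k$ vertices moves at least $k(r-2)/2$ pairs. So there are at least $k(r-2)/6$ disjoint couples $(f,\pi(f))$ of distinct pairs. Each consists of an edge followed by a nonedge with probability $\frac14$, independently. Hence $\pi$ violates (ii) with probability $e^{-\Omega(kr)}$, and there are at most $r^k$ choices of $\pi$.
\end{proof}

\begin{definition}\label{H}
We first describe the shape of $H$. There is one {\sl type} for each relation symbol, and there are three more, called {\sl element}, {\sl key} and {\sl hub}. A {\sl gadget} of type $\tau$ consists of a {\sl body} attached to an ordered list of $d_\tau$ {\sl nodes}. A node is a gadget of element or key type; it has $d_\tau=0$ and equals its body. An input gadget has one element node for each argument of its symbol. A derived gadget has one element node for each argument, followed by two key nodes. Let $m=102a+4$, where $a$ is the largest arity of a derived symbol. Derived gadgets come in {\sl levels} $0,\ldots,m$, and the level is $m$ unless stated otherwise.

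The graph $H$ has the following vertex disjoint {\sl parts}.
\begin{itemize}
\item[(a)] One element node.
\item[(b)] One gadget of each input type.
\item[(c)] One part for each rule and each $j\in[m]$. It has two key nodes, an element node for each variable, a gadget for each premise, and a gadget of level $j$ for the conclusion. The gadgets are attached to the nodes of their variables and, if derived, to the two keys in a fixed order.
\item[(d)] A gadget of type $\Acc$, with an extra edge, the {\sl bridge}, between the roots of its two keys. Roots are defined below.
\end{itemize}
Finally, $H$ has one hub gadget, whose nodes are all the nodes of all the parts.

We now fix the constants. The {\sl excess} $\chi_\tau$ is $w_R+1$ for an input type $R$, $m$ for a derived type, $0$ for the hub, $-99$ for the element type and $-\kappa$ for the key type. Here $\kappa$ is $100$ plus the sum of the excesses of all input and derived gadgets of $H$. Put
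$$d=\max_\tau d_\tau,\qquad \mu=(d+2)m+(d+1)^2,\qquad C=(d+1)(\kappa+2)+\mu,\qquad L=3C,$$
$$M=\sum_\tau\big((d_\tau+2)L+3|\chi_\tau|\big),\qquad\Lambda=20M,$$
and take $Q,q,r$ from Lemma \ref{base}. Note that $r>q/r\ge\Lambda$ and that $Q$ has at least $\Lambda$ nonedges.

For each type $\tau$, add $L+|\chi_\tau|$ new edges to $Q$, using disjoint sets of new edges for different types. Then delete edges of $Q$ to get a graph $Q_\tau$ with $q+\chi_\tau-d_\tau L$ edges. It differs from $Q$ in at most $M$ pairs. The body of a gadget of type $\tau$ is a copy of $Q_\tau$, and its {\sl root} is the copy of the vertex $1$. For $i\in[d_\tau]$ and $(i-1)L<u\le iL$, a {\sl link} joins the copy of $u$ in the body to the copy of $u$ in the $i$th node. The edges of the body and the links are the {\sl own edges} of the gadget, so there are $q+\chi_\tau$ of them. For a derived type, fix edges $g_1,\ldots,g_m$ of $Q_\tau$. The gadget of level $j$ omits $g_{j+1},\ldots,g_m$.
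\end{definition}

Since $Q$ can be found by exhaustive search, $H,q,r$ are computable from $\Pi$. By Lemma \ref{base}(i), applied to a set and its complement, every cut of $Q$ has at least $2\Lambda$ edges. Hence all bodies are connected, and so is $H$.

For the rest of this section, fix $\theta\in(0,2)$, and compute weights of graphs with
$$\beta=\beta(\theta)=\frac{q+\theta}{r}.$$
Then $\delta(Q)=\theta$, and a body with its own edges contributes $\theta-\chi_\tau$ to the weight of a graph. By Lemma \ref{base}, if $\varphi\ne\psi$ are injections defined on $[r]$ whose images meet, then
\begin{equation}\label{overlap}
\delta\big(\varphi(Q)\cap\psi(Q)\big)\ge\Lambda.
\end{equation}

An {\sl assembly} is a graph formed by gadgets with pairwise disjoint bodies, the nodes of each gadget being counted among the gadgets. We allow up to $m$ own edges of each gadget to be omitted, and we allow edges between roots of nodes. A {\sl subassembly} is the subgraph induced on a union of gadgets.

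\begin{lemma}\label{assembly}
A nonempty subgraph of an assembly has weight at least $1$, or at least the weight of some nonempty subassembly. Every nonempty subgraph of $H$ has positive weight.
\end{lemma}

\begin{proof}
Modify the subgraph as follows. First, whenever it has some but not all vertices of a node, add the whole node. This lowers the weight by at least $(\Lambda-M)-(\kappa+2+m)\ge1$. Next, whenever it has some but not all vertices of another body, delete them. This lowers the weight by at least $\Lambda-M-dL\ge1$. Then, whenever it has a body of type $\tau$ but misses one of its nodes, delete the body. This lowers the weight by at least $L-\chi_\tau\ge1$. Finally, add all induced edges. We obtain a subassembly, and if it is empty then at least one deletion was made. This proves the first assertion.

In a subassembly of $H$, the hub contributes $\theta>0$ if it is present. So it suffices to consider a nonempty subassembly of one part. If it has two keys, then its weight is positive by the choice of $\kappa$. Otherwise, it consists of nodes and at most one input gadget, and its weight is positive since $w_R+1\le99a_R$.
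\end{proof}

\begin{definition}
A graph $G$ is {\sl sparse} if all its subgraphs with at most $r^4$ vertices have nonnegative weight. A {\sl site} of type $\tau$ is an injection from the vertex set of the gadget of type $\tau$ into $V(G)$ which sends all but at most $\mu$ edges to edges of $G$. We speak of its body, nodes and own edges in the obvious way, regarding the body as a map on $[r]$. The nodes of a site are sites.

A site is {\sl strong} if it and each of its nodes lack at most one own edge in $G$. An ordered pair of key sites is {\sl dirty} if it is the pair of keys of a strong site of derived type. The structure $X(G)$ has the strong element sites as its elements. It has the fact $R(\bar x)$ if some strong site of input type $R$ has the list of nodes $\bar x$.
\end{definition}

\begin{lemma}\label{sites}
Let $G$ be sparse.
\begin{itemize}
\item[\rm(i)] Distinct sites have disjoint bodies. Consequently, a pair of vertices is an own edge of at most one site, and of none if it joins two distinct node sites.
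\item[\rm(ii)] Among $s\le r$ key sites, there are at most $(\kappa+3)s$ dirty pairs.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the bodies $\varphi,\psi$ of two sites $\sigma,\sigma'$ meet. If $\varphi\ne\psi$, then by \eqref{overlap} the graph $G\cap(\varphi(Q)\cup\psi(Q))$ has weight at most $4-\Lambda+2(M+\mu)<0$. So $\varphi=\psi$.

The image of any site, intersected with $G$, has weight at most $C$. If $\sigma$ and $\sigma'$ have different types, then the common body spans at least $L-\mu>C$ edges of $G$ outside the image of $\sigma$, which is impossible. If they have the same type but different $i$th nodes, then these nodes are disjoint by the first paragraph. So the $L$ links of $\sigma'$ to its $i$th node are not in the image of $\sigma$. Adding this node and these links to that image, and intersecting with $G$, gives weight at most $2C-(L-\mu)<0$. Hence $\sigma=\sigma'$. An own edge of a site either lies in its body, or joins its body, which is then not a node, to a node. This gives the rest of (i).

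For (ii), choose a strong derived site for each dirty pair, and intersect the union of their images with $G$. This graph has at most $r^4$ vertices. The keys contribute at most $(\kappa+3)s$ to its weight. Each chosen body, with its own edges and element nodes, contributes at most $102a+3-m=-1$. The total is nonnegative, so (ii) follows.
\end{proof}

Given a structure $X$, form the assembly with a node for each element and a gadget for each fact, and delete exactly one own edge from every gadget, including the nodes. We call any such graph a {\sl model} of $X$. Its weight is $\omega_\theta(X)$, and its subassemblies are models of the substructures of $X$. By Lemma \ref{sites}, for sparse $G$,
\begin{equation}\label{transfer}
X(G)\text{ contains a copy of }X\quad\Longleftrightarrow\quad G\text{ contains a model of }X.
\end{equation}

\begin{lemma}\label{sound}
If $G$ is sparse and $\Pi$ does not accept $X(G)$, then $\widehat{G}$ contains no $K_r$.
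\end{lemma}

\begin{proof}
Run the process one edge at a time. At step $t$, an edge $f_t$ completes a copy $H_t$ of $H$ and we obtain a graph $G_t$. Sites always refer to the initial graph $G=G_0$. A site is {\sl full} in $G_t$ if all its edges, including those of its nodes, are in $G_t$. Call step $t$ {\sl regular} if every gadget of $H_t$ occupies a site of its type. We assume that steps $1,\ldots,t$ are regular and prove three facts about $G_t$.

\fact{1} Every site has received at most $m$ own edges, and at most one if its type is not derived.

Suppose that $f_i$ is an own edge of a site $\sigma$. By Lemma \ref{sites}(i), $f_i$ is an own edge of a gadget of $H_i$ which occupies $\sigma$. So step $i$ supplies the last missing own edge of $\sigma$ at the level of that gadget. This happens at most once for each of the levels $1,\ldots,m$, and at most once in all for a type without levels. In particular, a full site whose type is not derived is strong.

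\fact{2} If a site of derived type $P$, with element nodes $\bar x$, is full and its pair of keys is not dirty, then $P(\bar x)$ can be derived from $X(G)$.

We use induction on $t$. The nodes of the site are strong, but the site is not. So it lacks at least two own edges in $G$. Let $i$ be the first step at which it receives one. It is not full in $G_i$, so the gadget of $H_i$ occupying it has level less than $m$. This gadget is therefore the conclusion in a part of kind (c). All the nodes and premises of that part are full in $G_{i-1}$. By Fact 1, its element nodes are elements of $X(G)$ and its input premise, if any, is a fact of $X(G)$. Its derived premises have the same pair of keys, so they can be derived by induction. The rule now gives $P(\bar x)$.

Since $\Acc$ cannot be derived, it follows that every added edge is an own edge of a site or joins the roots of a dirty pair.

\fact{3} Let $\varphi:[r]\to V(G)$ be an injection such that all but at most $M+m$ edges of $\varphi(Q)$ are in $G_t$. Then every body of a site which meets $\varphi([r])$ is equal to $\varphi$.

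Let $\psi_1,\ldots,\psi_s$ be the bodies other than $\varphi$ which meet $\varphi([r])$, and suppose that $s\ge1$. Bodies are disjoint, so at most $\min\{r,s+1\}$ of them meet $\varphi([r])$. By the above and Lemma \ref{sites}(ii), this set spans at most $(m+\kappa+3)(s+1)$ added edges. By \eqref{overlap}, the intersection of $G$ with $\varphi(Q)\cup\psi_1(Q)\cup\cdots\cup\psi_s(Q)$ has weight at most
$$2(s+1)-s\Lambda+s(M+\mu)+(M+m)+(m+\kappa+3)(s+1)<0.$$
This contradicts sparseness and proves Fact 3.

\smallskip
Now consider a gadget of $H_{t+1}$. Fact 3 applies to its body and to each of its nodes. So it meets the bodies of at most $d+1$ sites, and it spans at most $(d+1)m+(d+1)^2$ of the edges $f_1,\ldots,f_t$. The edge $f_{t+1}$ and the edges omitted because of the level account for at most $m$ further pairs. Thus at most $\mu$ of the required edges are missing from $G$, and step $t+1$ is regular.

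By induction, Facts 1--3 hold for $\widehat{G}$. If an $r$-set $U$ is a clique of $\widehat{G}$, then it meets at most one body by Fact 3, and so it spans at most $m$ added edges. Then $\delta(G[U])\le q+2-\binom r2+m\le2-\Lambda+m<0$, a contradiction.
\end{proof}

\begin{lemma}\label{complete}
Let $G\sim\Gnp$ with $p=n^{-1/\beta+o(1)}$. With high probability, $G$ is sparse, and $G$ percolates if $\Pi$ accepts $X(G)$.
\end{lemma}

\begin{proof}
Put $h=v(H)$ and $k=\lceil p^{-2}\rceil$. With high probability, $G$ has the following properties.
\begin{itemize}
\item[(1)] $G$ is sparse.
\item[(2)] Every set of $h$ vertices is avoided by a copy of $H$, and at least $k$ key sites are full in $G$.
\item[(3)] For a hub, or a derived gadget of level $0$, every placement of the nodes extends to a placement of the body with all own edges in $G$. The body may be chosen to avoid any $h$ given vertices.
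\item[(4)] All degrees are at least $np/2$, and any two disjoint $k$-sets are joined by more than $hk$ edges.
\end{itemize}
Here (1) follows from Markov's inequality, and (4) from the Chernoff bound since $n^{2k}e^{-k^2p/8}\to0$. Property (2) follows from Lemma \ref{assembly} and Theorem \ref{ext}, as a key has weight $\kappa+\theta>2$. Theorem \ref{ext} also gives (3), because the whole body contributes $\theta>0$ to the weight and a nonempty proper subset of it contributes at least $\Lambda-M-dL>0$.

If a copy of a part of $H$ has all its edges but possibly one in $\widehat{G}$, then it lies in $\widehat{G}$. Indeed, (2) provides the other parts and (3) provides the hub. Using parts (a) and (b), we see that all strong element sites and strong input sites are full in $\widehat{G}$.

Fix two distinct key sites $z,z'$ which are full in $G$. We claim that, whenever $P(\bar x)$ is derived from $X(G)$, some site of type $P$ with nodes $\bar x,z,z'$ is full in $\widehat{G}$. Consider the rule which gives $P(\bar x)$. By induction, its premises have full sites. By Lemma \ref{sites}, the bodies of these sites and all the nodes involved are pairwise disjoint. By (3), we can attach a new body of level $0$ for the conclusion. The parts of kind (c) now supply $g_1,\ldots,g_m$ in turn. The resulting gadget lacks at most $m+d\le\mu$ edges in $G$, so it is a site. This proves the claim.

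Suppose that $\Pi$ accepts $X(G)$. By the claim and part (d), the roots of the keys in (2) form a clique of $\widehat{G}$. Extend it to a maximal clique $U$, so that $|U|\ge k$. If $U\ne V(G)$, then (4) gives a vertex outside $U$ with at least $h$ neighbors in $U$. Here we use the degree bound and $k\ll np$ when fewer than $k$ vertices lie outside $U$. The process joins this vertex to all of $U$, contrary to maximality.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{sim}
Let $H,q,r$ be constructed from a program $\Pi$, let $\theta\in(0,2)$, and let $\beta=(q+\theta)/r$.
\begin{itemize}
\item[\rm(i)] If $G\sim\Gnp$ and $p=n^{-1/\beta+o(1)}$, then with high probability $G$ is sparse, and percolates if and only if $\Pi$ accepts $X(G)$.
\item[\rm(ii)] If $\Pi$ accepts some $\theta$-admissible structure, then $p_c(n;H)=\mathrm{O}(n^{-1/\beta})$ and $\rho(H)\le\beta$. Moreover, for every $c>0$, the probability of percolation at $p=cn^{-1/\beta}$ is bounded away from $0$.
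\item[\rm(iii)] If $\Pi$ accepts no $\theta$-admissible structure, then every witness has density greater than $\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemmas \ref{sound} and \ref{complete} give (i). By Lemma \ref{assembly}, all subgraphs of a model of a $\theta$-admissible structure have nonnegative weight. Acceptance passes from a substructure to the whole structure, so (ii) follows from (i), Theorem \ref{sub}, \eqref{transfer} and \eqref{known}.

For (iii), suppose that $(W,f)$ has density at most $\beta$. Form $G$ from $r$ isolated vertices by gluing a separate copy of $W$ along $f$ to each pair. Since $e(W[X])\le\beta|X\setminus f|$ for all $X$, every subgraph of $G$ has nonnegative weight. So $G$ is sparse, and $X(G)$ is $\theta$-admissible by \eqref{transfer}. But $\widehat{G}$ contains $K_r$, which contradicts Lemma \ref{sound}.
\end{proof}

Of the constants in Definition \ref{H}, only $q$ and $r$ will be used again.

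\section{The exponent}

In this section, we fix $\xi\in\mathscr{R}\cap(1,2]$ and write a program which starts to accept at $\theta=\xi/2$. The program follows a chain whose steps have average weight $2\theta-\xi$. It computes the type of the next step by using the chain already built to address its memory. For the undecidability results, we also fix a Turing machine $\mathcal{M}$. Let $\ell_*$ be $20$ plus its running time on the empty input, so that $\ell_*=\infty$ if it does not halt.

For $B\ge1$, let $O_B$ be the set $\{0,\ldots,B-1\}$ with the facts $\Min(0)$, $\Max(B-1)$ and $\Suc(i,i+1)$ for $i<B-1$. The following is the classical simulation of polynomial time in Datalog, see \cite{degv}.

\begin{lemma}\label{datalog}
From an integer $c$ and a Turing machine which decides in $B^c$ steps whether a unary input $B\ge2$ belongs to a set $U\subseteq\{2,3,\ldots\}$, one can construct rules which derive a designated symbol of arity $0$ from $O_B$ if and only if $B\in U$.
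\end{lemma}

\begin{proof}
We may assume that the machine has one tape. Index times and cells by $(c+1)$-tuples. Rules define the lexicographic successor on tuples and its transitive closure. For each possible content of a cell, including the state when the head is there, take a symbol saying that a given cell has this content at a given time. The initial row of this table is defined from the order. Each later entry is determined by at most three entries of the previous row, which gives finitely many rules. The final rules require an accepting state and a premise $\Suc(x,y)$, which excludes $B=1$.
\end{proof}

Put $u_0=u_1=0$. For $k\ge2$, compute $\xi$ within $1/k$, multiply by $k$, and round to a nearest integer $u_k$. Then $|u_k-k\xi|\le2$ for all $k$. The numbers $s_k=u_k-u_{k-1}$ lie in $J=\{-2,\ldots,6\}$, and $s_1=0$. Since $\xi\in\mathscr{R}$, Lemma \ref{datalog} applies to each of the sets
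$$U_j=\big\{(\ell+1)^\ell\ \big|\ \ell\ge1,\ s_{\ell+1}=j\big\}\quad(j\in J),\qquad U_*=\big\{(\ell+1)^\ell\ \big|\ \ell\ge\ell_*\big\}.$$

\begin{definition}
The input symbols are a unary symbol $Z$ of cost $95$, a unary symbol $Y$ of cost $80$, and, for $j\in J$, a binary symbol $S_j$ and a ternary symbol $T_j$, both of cost $100+j$. A {\sl chain} of length $\ell\ge0$ is a sequence of facts
$$Z(b_0),\ S_{s_1}(b_0,b_1),\ \ldots,\ S_{s_\ell}(b_{\ell-1},b_\ell).$$
A {\sl word} of length $k$ over this chain, where $0\le k\le\ell$, is a sequence of facts
$$Y(x_0),\ T_{s_1}(x_0,b_{d_1},x_1),\ \ldots,\ T_{s_k}(x_{k-1},b_{d_k},x_k)$$
with $0\le d_i\le\ell$. Its {\sl value} is $\sum_id_i(\ell+1)^{k-i}$. The chain {\sl ends} at $b_\ell$ and the word ends at $x_k$. A {\sl record} is a chain, or a chain followed by a word over it. We also regard records as structures. The last entry of a fact is its {\sl target}, and a record is {\sl simple} if its targets are distinct.
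\end{definition}

Put $\eps=\xi-2\theta$. An element together with one fact $Z$, $Y$, $S_j$ or $T_j$ has weight $5+2\theta$, $20+2\theta$, $2\theta-j$ or $2\theta-j$, respectively. Hence, if $\eps\ge0$, then
\begin{equation}\label{upperw}
\text{a simple chain of length $\ell$ has weight at most $9-\ell\eps$, and a simple record at most $33$.}
\end{equation}
A substructure of a simple record splits into {\sl runs}: an element is in the same run as its predecessor in the chain or word if the fact having it as target is present. Charge each fact to its target. For either sign of $\eps$, a run with $k+1$ elements then has weight at least
\begin{equation}\label{run}
c-4-k\eps,
\end{equation}
where $c$ is $5$, $20$ or $100$ according as its first element carries a $Z$-fact, a $Y$-fact or no fact.

\begin{lemma}\label{unique}
Let $\eps>0$, and let $X$ be a structure in which every substructure with at most $36/\eps+4$ elements has nonnegative weight. Then all records in $X$ are simple, and every element is the target of at most one fact that occurs in a record.
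\end{lemma}

\begin{proof}
We show by induction on the number of facts that a record is simple and that its chain has length at most $9/\eps$. Assume this for the record without its last fact. The last fact is new: either it is the first fact with its unary symbol, or its first entry differs from those of all earlier nonunary facts. If its target were not new, the record would have weight at most $33+\theta-80<0$. So the record is simple, and the bound on the length follows from \eqref{upperw}. In particular, a record has at most $18/\eps+2$ elements.

Suppose that two records have different facts with the same target. In their intersection, this element begins a run and carries no fact. By \eqref{run}, this run has weight at least $87$. There is at most one run beginning with a $Z$-fact, it has weight at least $-8$, and all other runs have positive weight. So the union of the two records has weight at most $66-79<0$, a contradiction.
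\end{proof}

\begin{definition}\label{program}
The program $\Pi(\xi,\mathcal{M})$ has three groups of rules, in which $j$ ranges over $J$. The first group follows a chain:
\begin{align*}
b\preceq b&\leftarrow Z(b), & D_0(b)&\leftarrow Z(b),\\
b'\preceq b'&\leftarrow N_j(b,b'), & N_j(b,b')&\leftarrow D_j(b),\,S_j(b,b'),\\
a\preceq b'&\leftarrow a\preceq b,\,N_j(b,b'), & \Acc&\leftarrow N_j(b,b'),\,Z(b').
\end{align*}
The second group compares words. The subscript $b$ is one more argument.
\begin{align*}
I_b(i,x)&\leftarrow Z(i),\,i\preceq b,\,Y(x),\\
A_b(i,x,a,i',x')&\leftarrow N_j(i,i'),\,i'\preceq b,\,a\preceq b,\,T_j(x,a,x'),\\
\Min_b(i,x)&\leftarrow I_b(i,x),\\
\Max_b(i,x)&\leftarrow I_b(i,x),\\
\Eq_b(i,x,y)&\leftarrow I_b(i,x),\,I_b(i,y),\\
\Min_b(i',x')&\leftarrow\Min_b(i,x),\,A_b(i,x,a,i',x'),\,Z(a),\\
\Max_b(i',x')&\leftarrow\Max_b(i,x),\,A_b(i,x,b,i',x'),\\
\Eq_b(i',x',y')&\leftarrow\Eq_b(i,x,y),\,A_b(i,x,a,i',x'),\,A_b(i,y,a,i',y'),\\
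\Suc_b(i',x',y')&\leftarrow\Eq_b(i,x,y),\,A_b(i,x,a,i',x'),\,A_b(i,y,a',i',y'),\,N_j(a,a'),\\
\Suc_b(i',x',y')&\leftarrow\Suc_b(i,x,y),\,A_b(i,x,b,i',x'),\,A_b(i,y,a,i',y'),\,Z(a).
\end{align*}
For the third group, take the rules of Lemma \ref{datalog} for each $U_j$ and for $U_*$, with disjoint sets of new derived symbols, and give these symbols an extra argument $b$. Replace $\Min(x)$, $\Max(x)$ and $\Suc(x,y)$ by $\Min_b(b,x)$, $\Max_b(b,x)$ and $\Suc_b(b,x,y)$. To each rule, add the premise $b\preceq b$ and a premise $\Eq_b(b,x,x)$ for each of its original variables $x$. Finally, let the designated symbol for $U_j$ imply $D_j(b)$, and let that for $U_*$ imply $\Acc$.
\end{definition}

\begin{lemma}\label{correct}
Let $X$ be as in Lemma \ref{unique}. If $\Pi(\xi,\mathcal{M})$ accepts $X$, then $\ell_*$ is finite and $X$ contains a simple chain of length $\ell_*$.
\end{lemma}

\begin{proof}
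By Lemma \ref{unique}, a chain or a word can be traced back uniquely from its end. If a chain ends at $b$, denote its length by $|b|$. Its elements are distinct, so the end of a word over it determines the length and the value of the word. Note also that $Z(a)$ implies $|a|=0$. We claim that derived statements have the following meanings.
\begin{itemize}
\item $D_j(b)$ implies that a chain ends at $b$ and $s_{|b|+1}=j$.
\item $N_j(b,b')$ implies that $S_j(b,b')$ is the last fact of a chain.
\item $a\preceq b$ implies that a chain ends at $b$ and contains $a$.
\item $\Min_b(i,x)$, $\Max_b(i,x)$, $\Eq_b(i,x,y)$ and $\Suc_b(i,x,y)$ imply that $i$ is on the chain ending at $b$, and that words of length $|i|$ over this chain end at $x$ and, where present, $y$. The values are, respectively, zero, largest possible, equal and consecutive.
\item A statement with a new symbol of the third group implies that a chain ends at $b$, that its other arguments are ends of words of length $|b|$ over this chain, and that the corresponding statement about their values can be derived from $O_B$, where $B=(|b|+1)^{|b|}$.
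\end{itemize}
The symbols $I$ and $A$ merely abbreviate their premises. The claim follows by induction on the derivation. The first group extends a chain by the correct symbol. In the second group, $A_b$ appends the digit $|a|$ to a word of length $|i|$, and the two rules for $\Suc_b$ add one in base $|b|+1$, without and with a carry. An application of a rule taken from Lemma \ref{datalog} becomes an application of the original rule in $O_B$ when elements are replaced by their values. That lemma then justifies the rules giving $D_j(b)$.

The rule for $\Acc$ in the first group never applies, since it would give both $|b'|\ge1$ and $|b'|=0$. So acceptance comes from $U_*$, and some chain has length at least $\ell_*$.
\end{proof}

Let $X_\ell$ be the following structure. Take a simple chain with elements $b_0,\ldots,b_\ell$. For each $k\in[\ell]$ and each value less than $(k+1)^k$, add a word of length $k$ with this value over the chain $b_0,\ldots,b_k$, using new distinct targets. On $X_\ell$, the program derives $N_{s_k}(b_{k-1},b_k)$ for all $k\in[\ell]$. This is clear for $k=1$. If it holds up to $k$, then the second group derives a copy of $O_{(k+1)^k}$ on the ends of the words added for $k$, and the third group derives $D_{s_{k+1}}(b_k)$. In the same way, $X_{\ell_*}$ is accepted if $\ell_*$ is finite. Substructures of $X_\ell$ split into runs as before, and \eqref{run} applies to them.

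\begin{theorem}\label{real}
Let $H,q,r$ be constructed from $\Pi(\xi,\mathcal{M})$.
\begin{itemize}
\item[\rm(i)] If $\mathcal{M}$ does not halt, then $\rho(H)=(2q+\xi)/(2r)$.
\item[\rm(ii)] If $\mathcal{M}$ halts, then $\rho(H)$ is rational and less than $(2q+\xi)/(2r)$, and the threshold is coarse.
\end{itemize}
\end{theorem}

\begin{proof}
Assume that $\mathcal{M}$ does not halt. For $\theta<\xi/2$, Lemma \ref{correct} and Theorem \ref{sim}(iii) give $\rho(H)\ge\beta(\theta)$. For $\theta>\xi/2$, add the fact $Z(b_\ell)$ to $X_\ell$. The resulting structure is accepted, and we check that it is $\theta$-admissible for large $\ell$. As $\eps<0$, every run has positive weight by \eqref{run}. The new fact subtracts less than $95$ from the run containing $b_\ell$. Either this run begins with no fact and has weight at least $96$, or it is the whole chain and has weight at least $1+\ell|\eps|$. So Theorem \ref{sim}(ii) gives $\rho(H)\le\beta(\theta)$. Letting $\theta\to\xi/2$ proves (i).

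Now assume that $\mathcal{M}$ halts, and let $\Gamma$ be the simple chain of length $\ell_*\ge20$. At $\theta=\frac14$, it has negative weight by \eqref{upperw}. At $\theta=\xi/2$, all its nonempty substructures have positive weight by \eqref{run}. These weights are increasing affine functions of $\theta$ with integer coefficients. So the least $\theta$ for which $\Gamma$ is $\theta$-admissible is a rational in $(\frac14,\frac\xi2)$, at which some nonempty substructure $\Gamma'$ has weight $0$. Fix this $\theta$ and put $\beta=\beta(\theta)$.

By \eqref{upperw}, $\ell_*\eps\le9$. Hence all runs within the words of $X_{\ell_*}$ have positive weight, and $X_{\ell_*}$ is $\theta$-admissible. So Theorem \ref{sim}(ii) applies.

Let $G\sim\Gnp$ with $p=cn^{-1/\beta}$ and $0<c<1$. By \eqref{transfer} and Markov's inequality, $X(G)$ satisfies the hypothesis of Lemma \ref{unique} with high probability. By Theorem \ref{sim}(i) and Lemma \ref{correct}, outside an event of probability $o(1)$, percolation forces $G$ to contain a model of $\Gamma'$. Such models have weight $0$, so their expected number is $\mathrm{O}(c)$. Therefore $p_c=\Theta(n^{-1/\beta})$ and $\rho(H)=\beta$. By Theorem \ref{sim}(ii), the probability of percolation at $p_c/2$ is bounded away from $0$, so the threshold is coarse.
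\end{proof}

We are now in a position to prove our main results.

\begin{theorem}\label{main}
A real number $x$ can be written as $a\rho(H)+b$, with $H$ a graph and $a,b$ integers, if and only if $x\in\mathscr{R}$. Moreover, $H$ can be taken connected and $a$ positive.
\end{theorem}

\begin{proof}
Numbers of this form are in $\mathscr{R}$ by Theorem \ref{approx}. Conversely, let $x\in\mathscr{R}$ and take $\xi\in(1,2]$ with $x-\xi\in\mathbb{Z}$. Theorem \ref{real}, applied with a machine that never halts, gives $\xi=2r\rho(H)-2q$.
\end{proof}

For example, $\xi=\pi-2$ gives the transcendental value $\rho(H)=(2q-2+\pi)/(2r)$.

\begin{theorem}\label{undec}
No algorithm decides, given a connected graph $H$, whether the threshold of $H$-bootstrap percolation is sharp. No algorithm decides whether $\rho(H)$ is rational. No algorithm decides, given also a rational $y$, whether $\rho(H)=y$, or whether $\rho(H)<y$.
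\end{theorem}

\begin{proof}
For fixed $\xi$, we can compute $H,q,r$ in Theorem \ref{real} from $\mathcal{M}$. By Friedgut \cite[Theorem 1.4]{fri}, if a monotone graph property has a coarse threshold, then there is a rational $\alpha$ such that $p_c=\Theta(n^{-\alpha})$ along an infinite sequence of $n$. So the threshold is sharp whenever $\rho(H)$ is irrational.

For $\xi=\sqrt2$, it follows that the halting of $\mathcal{M}$, the rationality of $\rho(H)$ and the coarseness of the threshold are equivalent. For $\xi=2$ and $y=(q+1)/r$, we have $\rho(H)<y$ if $\mathcal{M}$ halts and $\rho(H)=y$ otherwise. The halting problem is undecidable, and the result follows.
\end{proof}

\section{The threshold}

In this section, we answer the two remaining questions of \cite{six}. Both programs have a unary input symbol $Z$ of cost $95$ and a binary input symbol $S$ of cost $102$. Unless stated otherwise, $\theta=1$ and $\beta=(q+1)/r$.

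A {\sl path} of length $\ell\ge0$ consists of the facts $Z(b_0),S(b_0,b_1),\ldots,S(b_{\ell-1},b_\ell)$ on distinct elements. It has weight $7$. A run in a substructure of a path has weight $7$ if it contains the $Z$-fact, and $101$ otherwise. For $\ell\ge1$, let $P_\ell$ be the path with the additional fact $Z(b_\ell)$. For every $\theta\in[1,2)$, the nonempty proper substructures of $P_\ell$ have weight at least $7$, and
\begin{equation}\label{path}
\omega_\theta(P_\ell)=(2\ell+3)(\theta-1)-87.
\end{equation}

\begin{theorem}\label{nolog}
There is a connected graph $H$ with $\rho(H)>1$ and $p_c(n;H)\gg n^{-1/\rho(H)}$.
\end{theorem}

\begin{proof}
Add a binary input symbol $E$ of cost $1$, and construct $H$ from the rules
\begin{align*}
U(b,y)&\leftarrow Z(b),\,E(b,y), & N(b,b')&\leftarrow U(b,b'),\,S(b,b'),\\
U(b',y)&\leftarrow U(b,y),\,N(b,b'),\,E(b',y), & \Acc&\leftarrow N(b,b'),\,Z(b').
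\end{align*}
Call a path {\sl complete} if $E(b_i,b_j)$ holds for all $i<j$. The structure $P_\ell$ with all these facts added is accepted. For any $\theta>1$, it is $\theta$-admissible when $\ell$ is large. Hence $\rho(H)\le\beta$ by Theorem \ref{sim}(ii). As $\beta>1$, it suffices by \eqref{known} to show that, for every fixed $c>0$, the graph $G\sim\mathbb{G}(n,cn^{-1/\beta})$ fails to percolate with high probability. Put $k=\lceil(\log n)^{2/3}\rceil$. For a structure of weight $w$ with $\mathrm{O}(k)$ elements and facts, the expected number of embeddings of its models in $G$ is at most $e^{\mathrm{O}(k)}n^{w/\beta}$.

\fact{1} With high probability, no two distinct paths of length less than $k$ in $X(G)$ have the same end.

In the intersection of two such paths, the run containing the end has no $Z$-fact. So their union has weight at most $14-101<0$. There are $k^{\mathrm{O}(k)}=n^{o(1)}$ possible unions, and Fact 1 follows from \eqref{transfer} and Markov's inequality.

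\fact{2} With high probability, $X(G)$ has no complete path of length $k$.

Fix disjoint placements of two nodes, and consider the event that a body of type $E$ can be attached to them with at most one own edge missing. It is a union of at most $(q+2)n^r$ increasing events, each of probability $p^{q+1}=c^{q+1}n^{-r}$. By the Harris inequality, its probability is at most $1-\gamma$ for a constant $\gamma>0$. Suppose that $G$ is sparse and $X(G)$ has a complete path of length $k$. By Lemma \ref{sites}, an embedding of a model of the path and $\binom{k+1}{2}$ of these events are then certified by pairwise disjoint sets of edges. By the van den Berg--Kesten inequality \cite{vk}, the probability that increasing events occur disjointly is at most the product of their probabilities. Summing over the embeddings, we get the bound
$$e^{\mathrm{O}(k)}n^{7/\beta}(1-\gamma)^{k^2/2}=o(1).$$

By Facts 1 and 2, we may assume that at most one complete path ends at each element. Induction on the derivation now shows two things. First, $U(b,y)$ implies that a complete path ends at $b$ and that $E(a,y)$ holds for all its elements $a$; in particular, $y$ is not on this path. Second, $N(b,b')$ implies that $b,b'$ are the last two elements of a complete path. In the latter case $Z(b')$ is false, since it would be a second complete path ending at $b'$. So $X(G)$ is not accepted, and Theorem \ref{sim}(i) finishes the proof.
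\end{proof}

\begin{theorem}\label{coarse}
There is a connected graph $H$ whose threshold is coarse, although every witness has density greater than $\rho(H)$.
\end{theorem}

\begin{proof}
Add a unary input symbol $Y$ of cost $8$, and construct $H$ from the rules
$$U(b)\leftarrow Z(b),\qquad U(b')\leftarrow U(b),\,S(b,b'),\qquad\Acc\leftarrow U(b),\,S(b,b'),\,Z(b'),\,Z(x),\,Y(x).$$
Let $X_0$ consist of one element $x$ with the facts $Z(x)$ and $Y(x)$. It is $1$-admissible and has weight $0$. A structure is accepted exactly when it contains $X_0$ and also contains some $P_\ell$ or a directed $S$-cycle with a $Z$-fact. The last two have weights $-87$ and $-94$. So every witness has density greater than $\beta$ by Theorem \ref{sim}(iii). On the other hand, \eqref{path} and Theorem \ref{sim}(ii) give $\rho(H)\le\beta(\theta)$ for all $\theta\in(1,2)$. Hence $\rho(H)=\beta$.

Let $G\sim\Gnp$ with $p=cn^{-1/\beta}$. For every fixed $c>0$, the probability that $G$ contains a model of $X_0$ is bounded away from $0$ by Theorem \ref{sub}, and away from $1$ by the Harris inequality. We claim that, if $c$ is large, then $G$ contains a model of some $P_\ell$ with high probability. Given the claim, Theorem \ref{sim}(i) shows that the probability of percolation is bounded away from $0$ and $1$ at both $p$ and $2p$. So the threshold is coarse.

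To prove the claim, put $\ell=\lceil\log n\rceil$, $\beta'=\beta(1+44/\ell)$ and $p_0=n^{-1/\beta'}$. Note that $p_0=\mathrm{O}(n^{-1/\beta})$. A model $F$ of $P_\ell$ has $\mathrm{O}(\log n)$ vertices, and its degrees are at most a constant $\Delta$. By \eqref{path} and Lemma \ref{assembly}, each nonempty subgraph $F'$ has $\delta_{\beta'}(F')\ge1$, that is,
$$n^{-v(F')}p_0^{-e(F')}\le n^{-1/\beta'}.$$
There are at most $v(F)^2\Delta^{4i}$ ways to choose a connected subgraph of $F$ with $i\ge1$ edges together with an embedding of it in $F$, since the subgraph is covered by a walk of length $2i$. Let $N$ count the embeddings of $F$ in $G$. Classifying pairs of embeddings by the components of the graph formed by their common edges, we obtain
$$\frac{\mathbb{E}N^2}{(\mathbb{E}N)^2}\le(1+o(1))\exp\left(v(F)^2n^{-1/\beta'}\sum_{i\ge1}\Big(\frac{\Delta^4p_0}{p}\Big)^i\right).$$
If $c$ is so large that $p\ge2\Delta^4p_0$, this is $1+o(1)$. The claim follows from Chebyshev's inequality.
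\end{proof}

\section{Concluding remarks}

We have described the values of $\rho(H)$ up to integer affine maps. They can be approximated effectively, while their exact values and the sharpness of the threshold cannot be decided. It remains open which members of $\mathscr{R}$ are themselves equal to some $\rho(H)$. Theorem \ref{coarse} refutes one direction of the criterion for sharpness proposed in \cite{six}; we have not settled whether the threshold must be coarse when the infimum is attained.

The graphs constructed here are very large, and our results do not exclude explicit formulas for natural families such as the complete bipartite graphs. It would be interesting to find a small graph $H$ for which $\rho(H)$ is irrational.

\end{document}
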